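# How much can excited states correct the area law, and where does the correction reside?

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how excitations of a free scalar field change its entanglement entropy across a horizon. For states built from quanta of one sign of charge or of azimuthal number, we prove that the change is at most the entanglement of the same quanta treated as localized particles. In particular, a product of $q$ such excitations adds at most $q\ln2$, at any horizon radius, and this bound is sharp. We then determine the correction for the states for which Das, Shankaranarayanan and Sur fitted a power law. With a fixed number $o$ of excited modes, it decays exponentially with the radius. When $o$ grows, it is an explicit multiple of $o^2/\ln^2(R/oa)$ for typical signs of the modes, and it comes from far from the horizon.

## 1 Introduction

Entanglement across the horizon is a candidate source of the Bekenstein–Hawking entropy $\mathcal A/4\ell_P^2$. For a scalar field in its ground state (GS), with short-distance cutoff $a$, the entanglement entropy obeys an area law (AL), $S_{GS}\propto\mathcal A/a^2$ [1,2]. Das, Shankaranarayanan and Sur [3,4] considered instead one-particle excited states (ES) and GS–ES superpositions (MS). After a Gaussian approximation to the reduced density matrix, they obtained the numerical fit

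$$S=S_{GS}+\sigma(\mathcal A/a^2)^{1-\nu},\tag{1}$$

and attributed the second term to degrees of freedom (DoF) far from the horizon. Three questions follow: (i) How large can the correction be, with no approximation and at finite size? (ii) Is (1) its true asymptotic form? (iii) Which DoF carry it?

Early bounds for excited states appear in [5,6]. In large-volume or large-momentum limits, the excess entropy of a few quanta is that of particles placed inside or outside the region with definite probabilities [7–9]. This is the "qubit formula", and corrections to it are studied in [10].

Two rigorous results at finite size are closest to ours. Abdul-Rahman, Sims and Stolz [11] bound the entropy of a singly excited oscillator eigenstate by twice the GS logarithmic negativity plus $4\ln(\text{volume of the region})$. Zhang, Jing, Treps and Walschaers [12] show that adding or subtracting one photon on a Gaussian state raises the Rényi-2 entanglement by at most $\ln2$. Their proof computes the purity and does not reach the von Neumann entropy.

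We answer the three questions as follows.

* For the class of *unpaired* states defined below, the qubit formula with suitably defined probabilities is an upper bound on the von Neumann entropy. This holds at every size and for any number of quanta (Theorem 1).
* An arbitrary one-particle state, paired or not, has $S\le S_{GS}+\frac54\ln2$. This removes the factor two and the logarithm from the von Neumann case of [11]. We do not know whether $\frac54$ can be lowered to 1.
* For the states of [3], Eq. (1) is not the asymptotic law. We derive the law that replaces it (Theorem 2) and locate the DoF responsible (Corollary 2).

Sec. 2 describes the model and Sec. 3 proves the general bounds. Sec. 4 treats the states of [3], Sec. 5 locates the DoF, and Sec. 6 lists open questions.

We set $k_B=c=\hbar=1$, and write $h(p)=-p\ln p-(1-p)\ln(1-p)$ and $g(x)=(1+x)\ln(1+x)-x\ln x$. The notation $x\ll y$ means $x/y\to0$.

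## 2 Hamiltonian of the scalar field and its horizon modes

As in [3], we work at fixed Lemaître time, where each partial wave has the flat-space Hamiltonian. On the radial lattice,

$$H_{lm}=\frac1{2a}\sum_{j=1}^N\Big[\pi_j^2+\big(j+\tfrac12\big)^2\Big(\frac{\varphi_j}{j}-\frac{\varphi_{j+1}}{j+1}\Big)^2+\frac{l(l+1)}{j^2}\varphi_j^2\Big]=\frac{\pi^T\pi+\varphi^TK\varphi}{2a},\tag{2}$$

with Srednicki's boundary condition $\varphi_{N+1}=0$. The sites $j\le n$ lie inside the horizon, whose radius is $R=(n+\frac12)a$. Let $P$ project on these sites, and put $Q=1-P$ and $W=K^{1/2}$.

The GS is denoted by $\Omega$, and $\Delta S=S(\Psi)-S(\Omega)$ is the excess entanglement entropy of a state $\Psi$. The definitions and bounds in this section and the next apply to any positive definite $K$ and any set of inside sites.

A quantum with unit wave function $f$ is created by

$$\gamma^\dagger(f)=(\varphi^TW^{1/2}f-i\pi^TW^{-1/2}f)/\sqrt2 .$$

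The part of this operator that acts inside satisfies

$$[\gamma_{\rm in},\gamma_{\rm in}^\dagger]=\langle f,\mathcal Pf\rangle=:p,\qquad \mathcal P=\tfrac12\big(W^{1/2}PW^{-1/2}+W^{-1/2}PW^{1/2}\big).\tag{3}$$

We use the mode-wise normal form of pure Gaussian states [13]. After adding empty modes if necessary, there are inside modes $A_k$ and outside modes $B_k$, $1\le k\le d$, in which

$$\Omega=\bigotimes_k\Omega_{x_k},\qquad \Omega_x=\sum_{j\ge0}\sqrt{(1-x)x^j}\;|j,j\rangle,\qquad 0\le x<1 .$$

With $\bar n_k=x_k/(1-x_k)$, the annihilators of $\Omega$ are spanned by

$$\alpha_k=\sqrt{\bar n_k+1}\,A_k-\sqrt{\bar n_k}\,B_k^\dagger,\qquad \beta_k=\sqrt{\bar n_k+1}\,B_k-\sqrt{\bar n_k}\,A_k^\dagger .$$

If $\gamma^\dagger(f)=\sum_k(u_k\alpha_k^\dagger+v_k\beta_k^\dagger)$, then $p=\sum_k[(\bar n_k+1)|u_k|^2-\bar n_k|v_k|^2]$. So $\mathcal P$ has eigenvalue $\bar n_k+1$ on $\alpha_k$ and $-\bar n_k$ on $\beta_k$, and $p$ need not lie in $[0,1]$.

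The overlap of the quantum with the modes that carry the GS entropy is measured by

$$\eta:=\langle f,(\mathcal P^2-\mathcal P)f\rangle=\sum_k\bar n_k(\bar n_k+1)(|u_k|^2+|v_k|^2)=\tfrac14\|Gf\|^2,\tag{4}$$

where $G=W^{-1/2}[W,P]W^{-1/2}$. The last equality uses $P^2=P$.

Call a state **unpaired** if, in some normal form, it equals $\Phi(\gamma_1^\dagger,\dots,\gamma_d^\dagger)\Omega$, where $\Phi$ is a polynomial and each $\gamma_k$ is one of the two operators $\alpha_k,\beta_k$.

The main examples come from two identical copies of a system. Put $A_{k\pm}^\dagger=(A_{k1}^\dagger\pm iA_{k2}^\dagger)/\sqrt2$, and likewise for $B$. Then

$$A_{k1}^\dagger B_{k1}^\dagger+A_{k2}^\dagger B_{k2}^\dagger=A_{k+}^\dagger B_{k-}^\dagger+A_{k-}^\dagger B_{k+}^\dagger ,$$

so each pair of normal modes has one $+$ member and one $-$ member. Every polynomial state of $+$ quanta is therefore unpaired. This covers particles without antiparticles in a complex field. It also covers quanta with azimuthal numbers $m>0$ in the real field (2), where the copies are the $\cos m\phi$ and $\sin m\phi$ waves.

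## 3 Entanglement entropy of excited states

Let $S_\mu$ be the Rényi entropy, with $S_1=S$. For $z\notin(0,1)$ and $1\le\mu\le2$ define

$$\vartheta_\mu(z)=\int_0^1\frac{z(1-t)}{z-t}\,|z-t|^{\mu-1}dt\Big/\!\int_0^1|z-t|^{\mu-1}dt .$$

Then $0\le\vartheta_\mu\le1$ and $\vartheta_\mu(1-z)=1-\vartheta_\mu(z)$. In particular,

$$\vartheta_1(z)=z-z(z-1)\ln\frac z{z-1}.$$

The operator $\Theta=\vartheta_1(\mathcal P)$ assigns to each quantum a genuine probability of being inside.

**Theorem 1.** *Let $\Psi=\Phi(\gamma_1^\dagger,\dots,\gamma_d^\dagger)\Omega$ be a normalized unpaired state, and let $z_k$ be the eigenvalue of $\mathcal P$ on $\gamma_k$. Take new inside and outside modes $\bar A_k,\bar B_k$, with product vacuum $|0\rangle$. Let $\Psi^\flat$ be the state obtained from $\Psi$ by the replacements*

$$\Omega\to|0\rangle,\qquad \gamma_k^\dagger\to\sqrt{\theta_k}\,\bar A_k^\dagger+\sqrt{1-\theta_k}\,\bar B_k^\dagger,\qquad\theta_k=\vartheta_\mu(z_k).$$

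*Then, for $1\le\mu\le2$,*

$$S_\mu(\Psi)\le S_\mu(\Omega)+S_\mu(\Psi^\flat).\tag{5}$$

The proof interpolates between the two states, in the spirit of Slepian's comparison of Gaussian vectors [14]. Fix $1<\mu<2$. For a bipartite vector $\Xi$, not necessarily normalized, let $F(\Xi)=\mathrm{Tr}\,\rho_{\rm in}^\mu$. Put

$$\Gamma(\lambda,\lambda')=\frac{\lambda^\mu-\lambda'^\mu}{\lambda-\lambda'}=\mu\int_0^1[t\lambda+(1-t)\lambda']^{\mu-1}dt .$$

**Lemma 1.** *$F$ is twice continuously differentiable. If $\Xi(\zeta)$ is a polynomial in $\zeta\in\mathbb C$, then*

$$\partial_\zeta\partial_{\bar\zeta}F(\Xi)=\mu\,\langle\Xi'|\,\Gamma(\rho_{\rm in}\otimes1,\,1\otimes\rho_{\rm out})\,|\Xi'\rangle .$$

*Proof.* Regard $\Xi$ as a Hilbert–Schmidt operator $M$, so that $\rho_{\rm in}=MM^\dagger$. By scaling, there is a constant $c_\mu>0$ with

$$\lambda^\mu=c_\mu\int_0^\infty[s\lambda-\ln(1+s\lambda)]s^{-1-\mu}ds.$$

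Hence

$$F=c_\mu\int_0^\infty\big[s\,\mathrm{Tr}MM^\dagger-\ln\det(1+sMM^\dagger)\big]s^{-1-\mu}ds .$$

The bracket is smooth in $M$. Since $\|\sqrt s\,M^\dagger(1+sMM^\dagger)^{-1}\|\le\frac12$, its first two derivatives are $O(\min(s,s^2))$ on bounded sets. We may therefore differentiate under the integral. Direct differentiation gives

$$\partial_\zeta\partial_{\bar\zeta}\ln\det(1+sMM^\dagger)=s\,\mathrm{Tr}\big[M'^\dagger(1+sMM^\dagger)^{-1}M'(1+sM^\dagger M)^{-1}\big].$$

It remains to use

$$c_\mu\int_0^\infty\Big[s-\frac{s}{(1+s\lambda)(1+s\lambda')}\Big]s^{-1-\mu}ds=\mu\,\Gamma(\lambda,\lambda').$$

This follows by applying $\lambda\partial_\lambda$ to the representation of $\lambda^\mu$ and taking the divided difference. ∎

*Proof of Theorem 1.* We replace one mode at a time. Drop the index $k$ and suppose that $\gamma=\alpha$, so that $z=1/(1-x)$. For $\gamma=\beta$, exchange inside and outside. If $x=0$ the replacement is only a relabelling, so let $x>0$.

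Write the state as $\chi(\alpha^\dagger)\Omega_x$, where $\chi$ is a polynomial whose coefficients are vectors of all the other modes. Define

$$\Psi_s=\chi\big(\sqrt{s_0}\,\alpha^\dagger+\sqrt{s_1}\,\bar A^\dagger+\sqrt{s_2}\,\bar B^\dagger\big)\,\Omega_x\otimes|0\rangle,\qquad T(s_0,s_1,s_2)=F(\Psi_s).$$

Let $\Psi_s'$ be the same vector with $\chi$ replaced by its derivative. We compute the partial derivatives of $T$ for $s_0,s_1,s_2>0$.

Adjoin a second pair $(A',B')$ in the state $\Omega_x$. Let $\Xi(\zeta)$ be the vector obtained by adding $\zeta\alpha'^\dagger$ to the argument of $\chi$. Mix $(A,A')$ by a matrix $U\in U(2)$, and mix $(B,B')$ by $\bar U$. This operation is local, fixes $\Omega_x\otimes\Omega_x$, and rotates $(\alpha^\dagger,\alpha'^\dagger)$ by $U$. Since $\beta^\dagger$ does not occur in the state, it follows that

$$F(\Xi(\zeta))=Z\,T(s_0+|\zeta|^2,s_1,s_2),\qquad Z=\sum_j\tau_j^\mu,\quad\tau_j=(1-x)x^j .$$

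Moreover,

$$\Xi(0)=\Psi_s\otimes\Omega_x,\qquad\Xi'(0)=\Psi_s'\otimes\sum_j\sqrt{(1-x)(j+1)\tau_j}\;|j+1,j\rangle .$$

Apply Lemma 1 at $\zeta=0$, using

$$\Gamma(\lambda\tau_{j+1},\lambda'\tau_j)=\tau_j^{\mu-1}\Gamma(x\lambda,\lambda'),\qquad(1-x)\sum_j(j+1)\tau_j^\mu=\frac{Z}{\Gamma(x,1)} .$$

This gives

$$\partial_0T=\mu\,\frac{\langle\Psi'_s|\Gamma(x\rho_{\rm in},\rho_{\rm out})|\Psi'_s\rangle}{\Gamma(x,1)},$$

where $\rho_{\rm in}$ and $\rho_{\rm out}$ are the reduced operators of $\Psi_s$. The same argument with an empty inside mode, or an empty outside mode, in place of the second pair gives

$$\partial_1T=\mu\langle\Psi_s'|\rho_{\rm out}^{\mu-1}|\Psi'_s\rangle,\qquad\partial_2T=\mu\langle\Psi'_s|\rho_{\rm in}^{\mu-1}|\Psi'_s\rangle .$$

For $0\le t\le1$, put $y_t=z(1-t)/(z-t)\in[0,1]$. Then

$$tx\lambda+(1-t)\lambda'=(1-t/z)\,[(1-y_t)\lambda+y_t\lambda'].$$

The power $\mu-1$ is concave. Raising both sides to this power and integrating over $t$ therefore yields

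$$\frac{\Gamma(x\lambda,\lambda')}{\Gamma(x,1)}\ge(1-\theta)\lambda^{\mu-1}+\theta\lambda'^{\,\mu-1},\qquad\theta=\vartheta_\mu(z)\in(0,1).$$

The operators $\rho_{\rm in}\otimes1$ and $1\otimes\rho_{\rm out}$ commute, so

$$\partial_0T\ge\theta\,\partial_1T+(1-\theta)\,\partial_2T .$$

Thus $T$ does not increase along the segment from $(1,0,0)$ to $(0,\theta,1-\theta)$, and it is continuous at the ends. Both end vectors are normalized, so the replacement does not lower $S_\mu$.

After $d$ replacements the state is $\Omega\otimes\Psi^\flat$, which proves (5) for $1<\mu<2$. The vector $\Psi^\flat$ lies in a fixed finite-dimensional space and depends continuously on $\mu$. The cases $\mu=1,2$ follow by taking limits. ∎

We also need an elementary fact. Let $\Psi=\sum_i\sqrt{w_i}\,\Psi_i$, where the unit vectors $\Psi_i$ have distinct values of an integer charge $\mathcal Q_{\rm in}+\mathcal Q_{\rm out}$. Averaging $\rho_{\rm in}$ over the rotations $e^{i\phi\mathcal Q_{\rm in}}$ gives the mixture of the reduced states of the $\Psi_i$. Hence

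$$S(\Psi)\le-\sum_iw_i\ln w_i+\sum_iw_iS(\Psi_i).\tag{6}$$

**Corollary 1.** *In (a) and (b), let the wave functions lie in the span of the modes $\gamma_k$. For example, they may be arbitrary wave functions of $+$ quanta.*

*(a) If $\Psi\propto\prod_{i=1}^q(c_i+\gamma^\dagger(f_i))\Omega$, with any constants $c_i$, then $\Delta S\le q\ln2$.*

*(b) If $\Psi\propto\gamma^\dagger(f)^q\Omega$, then $\Delta S$ is at most the entropy of the binomial distribution with parameters $q$ and $\theta=\langle f,\Theta f\rangle$.*

*(c) Every one-particle state, unpaired or not, has $\Delta S\le\frac54\ln2$.*

*Proof.* (a) Each factor in $\Psi^\flat$ is an inside operator plus an outside operator. So $\Psi^\flat$ has Schmidt rank at most $2^q$.

(b) Here $\Psi^\flat$ consists of $q$ quanta in one mode, split with probabilities $\theta$ and $1-\theta$.

(c) Take two copies of the state, and put $\gamma_\pm^\dagger=(\gamma_1^\dagger\pm i\gamma_2^\dagger)/\sqrt2$. Then $2i\gamma_1^\dagger\gamma_2^\dagger=(\gamma_+^\dagger)^2-(\gamma_-^\dagger)^2$. The doubled state is thus an equal superposition of two unpaired states, with charges $\pm2$ under rotations of the copies. By (b), each has excess entropy at most

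$$2h(\theta)-2\theta(1-\theta)\ln2\le\tfrac32\ln2 .$$

Equation (6) gives $2\Delta S\le\frac52\ln2$. ∎

The next result is a form of the qubit formula of [7–9] with a uniform error term, which we need in order to sum over partial waves. For $0\le p\le1$ let

$$H_w(p)=h\Big(\tfrac12+\tfrac12\sqrt{1-4w^2p(1-p)}\Big),$$

and set $H_w(p)=0$ otherwise. For $w=|c_1|^2$, this is the entanglement entropy of

$$c_0|00\rangle+c_1\sqrt p\,|10\rangle+c_1\sqrt{1-p}\,|01\rangle.\tag{7}$$

It is Hölder continuous in $p$ with exponent $\frac12$, uniformly in $w$.

**Proposition 1.** *There is an absolute constant $C$ such that every normalized state $\psi=(c_0+c_1\gamma^\dagger(f))\Omega$ satisfies*

$$-\ln3\le\Delta S\le\ln6,\qquad|\Delta S-H_w(p)|\le C\eta^{1/8}.$$

*Proof. Step 1: boundedness.* Split $\psi$ into its vacuum, $\alpha$ and $\beta$ parts. They have charges $0,1,-1$ under $\sum_k(A_k^\dagger A_k-B_k^\dagger B_k)$. The last two parts, once normalized, have $\Delta S\le\ln2$ by Corollary 1(a).

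They also have $\Delta S\ge0$. Indeed, the map from the $\alpha$ modes to the $A$ modes, with the $\beta$ modes empty, is a product of quantum-limited amplifiers. So is the map from $\beta$ to $B$. The vacuum minimizes the output entropy of every multimode gauge-covariant Gaussian channel [15], and these maps are such channels.

The upper bound now follows from (6). For the lower bound, the mixture of the three reduced states is an average of three unitary images of $\rho_{\rm in}$, with $\phi=0,\pm2\pi/3$. Its entropy is therefore at most $S(\psi)+\ln3$. By concavity it is at least $S(\Omega)$.

*Step 2: continuity.* We use the Alicki–Fannes–Winter argument [16]. Let $\psi,\psi'$ be two states of the given form at trace distance $\epsilon$. The positive and negative parts of the difference of their projectors are $\epsilon$ times pure states of the same form.

The projectors therefore obey $\psi+\epsilon\chi'=\psi'+\epsilon\chi$ for two such states $\chi,\chi'$. The entropy of a two-term mixture lies between the average entropy and that average plus the mixing entropy. Together with Step 1, this gives

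$$|S(\psi)-S(\psi')|\le\epsilon\ln18+g(\epsilon).\tag{8}$$

*Step 3: reduction to four modes.* Put $\delta=\eta^{1/2}$, which by Step 1 we may assume small. By (4), the modes with $\bar n_k>\delta$ have weight at most $\delta$ in $f$. Remove them and renormalize. By (8), $\Delta S$ changes by $O(\delta^{1/2}\ln\delta^{-1})$. The new coefficients satisfy $\sum_k|u_k|^2=p+O(\delta)$.

The inside part of $\gamma^\dagger$ is the difference of $\sum u_k\sqrt{\bar n_k+1}A_k^\dagger$ and $\sum v_k\sqrt{\bar n_k}A_k$, and the outside part is similar. So $\gamma^\dagger$ acts on a set $X$ of at most two inside modes and a set $Y$ of at most two outside modes. These are unitary combinations of the retained modes, and each has mean occupation at most $\delta$ in $\Omega$. Let $X'$ denote the other inside modes.

The state $\psi$ is obtained from $\Omega$ by a unitary on the oscillator $\gamma$, hence on $XY$. Thus $S(X')$ and the mutual information $I(XY:X')$ are the same in both states. In both,

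$$0\le I(X:X')\le I(XY:X')\le2S(XY)_\Omega\le8g(\delta).$$

Since $S(XX')=S(X)+S(X')-I(X:X')$ and $S(X)_\Omega\le2g(\delta)$, we obtain

$$|\Delta S-S(X)_\psi|\le10g(\delta).$$

Let $\Omega_0$ be the component of $\Omega$ with $XY$ empty, and let $\hat N$ count the quanta in $XY$. Then $\|(\hat N+1)^{1/2}(\Omega-\Omega_0)\|^2\le8\delta$, so

$$\psi=(c_0+c_1\gamma^\dagger)\Omega_0+O(\delta^{1/2}).$$

Up to $O(\delta)$, the first term is the state (7), with parameter $\sum_k|u_k|^2$, times a vector of the other modes.

The mean occupation of $X$ in $\psi$ is bounded by an absolute constant. For two oscillators with bounded mean occupation, states at trace distance $\epsilon$ differ in entropy by $O(\epsilon\ln\epsilon^{-1})$ [16]. All errors are therefore $O(\delta^{1/2}\ln\delta^{-1})$, which is $O(\eta^{1/8})$. ∎

*Sharpness.* Fix $n$ and $N$ in (2) and let $l\to\infty$. Then $K/l^2\to\mathrm{diag}(j^{-2})$, so $\mathcal P\to P$. A quantum shared equally between the sites $n$ and $n+1$ has $p\to\frac12$ and $\eta\to0$, hence $\Delta S\to\ln2$. Placing such quanta in $q$ different waves with $m>0$ shows that the constant in Corollary 1(a) cannot be lowered.

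## 4 Corrections to the area law

Let $e_k$ be the unit eigenvectors of $K$, with eigenvalues $\omega_k^2$ in decreasing order. In [3], every partial wave is put in the state

$$(c_0+c_1\gamma^\dagger(f_l))\Omega,\qquad f_l=\frac1{\sqrt o}\sum_{k=1}^o\pm e_k,\qquad w=c_1^2=1-c_0^2 .$$

The ES has $w=1$ and the MS has $0<w<1$. The signs of the eigenvectors are not specified in [3], so we display them. The total correction is $\Delta S_{\rm tot}=\sum_l(2l+1)\Delta S_l$.

**Theorem 2.** *(i) For each fixed $o$ there are $C,c,n_0>0$ such that, for all $N>n\ge n_0$ and all signs,*

$$|\Delta S_{\rm tot}|\le Ce^{-cn}.$$

*(ii) Let $n\to\infty$ with $\ln n\ll o\ll n$ and $n/N\to r\in[0,1)$. Let the signs in each $f_l$ be independent and uniformly random. Then, with convergence in mean,*

$$\frac{\Delta S_{\rm tot}}{l_*^2}\to\int_0^12\xi\,H_w\big(\xi+r(1-\xi)\big)\,d\xi,\qquad l_*=\frac{\pi o}{\ln(n/o)} .\tag{9}$$

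For the ES in a large box ($w=1$, $r=0$) the integral equals $\frac12$, so

$$S_{ES}-S_{GS}\simeq\frac{\pi^2o^2}{2\ln^2(n/o)} .$$

Part (i) rules out (1) as an asymptotic law at fixed $o$. By part (ii), the choice $o\simeq n^{1-\nu}$ with $0<\nu<1$ gives a correction proportional to $(\mathcal A/a^2)^{1-\nu}/\ln^2(\mathcal A/a^2)$. These are asymptotic statements, and they do not assess the fit over the finite range $100\le n\le200$ used in [3].

### 4.1 The top of the spectrum

Let $D=\mathrm{diag}((-1)^j)$ and $L=4-DKD$. The excited modes correspond to the $o$ lowest eigenvectors of $L$. From (2), with $u_{N+1}=0$,

$$\langle u,Lu\rangle=\sum_{j=1}^NJ_j(u_{j+1}-u_j)^2-\sum_{j=1}^NV_ju_j^2,\qquad J_j=1+\frac1{4j(j+1)}\le\frac98,$$

$$V_1=l(l+1)-\frac58,\qquad V_j=\frac{l(l+1)+\frac12}{j^2}+\frac1{2(j^2-1)}\quad(j\ge2).$$

In particular, $V_j\le(l+2)^2/j^2$, and $V_j\ge l^2/j^2$ when $l\ge1$. At the top of the band, the centrifugal barrier thus acts as an attractive inverse-square potential. Such potentials have geometrically spaced bound states [17], which is the origin of the logarithm in (9).

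Write $\Lambda=\ln(n/o)$ and $\kappa_*=\pi o/n$. Let $L_M$ be the upper left $M\times M$ block of $L$, and let $\mathcal N_M(y)$ count its eigenvalues that are at most $y\kappa_*^2$.

**Lemma 2.** *In the regime (ii), let $l/l_*\to\xi\in(0,\infty)$ and $M/n\to\tau\in[1,\infty]$. Then*

$$\frac{\mathcal N_M(y)}o\to\begin{cases}\xi,&y<0,\\ \xi+\tau\sqrt y,&y>0.\end{cases}$$

*Also $\mathcal N_n(y)\le Co\sqrt y$ for all $y\ge1$, with $C$ independent of $y$ and $n$.*

*Proof.* Note that $1\ll l\ll o$ and $1\ll\Lambda\ll o$. Deleting a bond from the quadratic form has rank one, and so changes a count by at most one.

A free chain of $m$ sites has eigenvalues $4\sin^2(\pi k/2m)$, $0\le k<m$. For small $E>0$, the number up to $E$ is $(m/\pi)\sqrt E\,(1+O(E))+O(1)$. For every $E\ge0$ it is at most $1+m\sqrt E/2$.

Fix a small $\epsilon$ and put $j_*=l/(\kappa_*\sqrt{|y|})$. Then $j_*$ is of order $n/\Lambda$, and $\ln(j_*/l)=\Lambda+O(1)$. Cut the chain into four regions and compare each with free chains.

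1. The region $j\le l/\epsilon$ has $\ll o$ sites.
2. Divide $l/\epsilon<j\le\epsilon j_*$ into blocks $(j,(1+\epsilon)j]$. There are $(1+O(\epsilon))\Lambda/\epsilon$ of them. On each, $J=1+O(\epsilon)$ and $V+y\kappa_*^2=(1+O(\epsilon))l^2/j^2$, so each contributes $(1+O(\epsilon))\epsilon l/\pi$. The total is $(1+O(\epsilon))\,l\Lambda/\pi=(1+O(\epsilon))\,\xi o$.
3. The region $\epsilon j_*<j\le j_*/\epsilon$ contributes $O(l/\epsilon^2)\ll o$.
4. For $j>j_*/\epsilon$ we have $V\le2\epsilon^2|y|\kappa_*^2$. This region contributes nothing if $y<0$, and $(1+O(\epsilon))M\kappa_*\sqrt y/\pi$ if $y>0$.

The cuts cost $O(\Lambda/\epsilon)\ll o$. Letting $\epsilon\to0$ proves the limit.

For the last claim, keep the cuts made for $y=1$. Outside the first region, a piece of $m$ sites contributes at most $1+\frac m2(\sqrt{\max V}+\kappa_*\sqrt y)$. These bounds sum to $O(o\sqrt y)$. ∎

**Lemma 3.** *For all $l$ and $N$, $W^{-1}\le\mathrm{diag}(2j)$ and $(W^{-1})_{jj}\le5+6\ln j$.*

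*Proof.* Put $v_j=\varphi_j/j$. The dual Hardy inequality $\sum v_j^2\le4\sum j^2(v_j-v_{j+1})^2$ gives $K\ge\mathrm{diag}(1/4j^2)$. The first claim follows by operator monotonicity.

Next,

$$\langle\varphi,K\varphi\rangle=\sum J_j(\varphi_{j+1}-\varphi_j)^2+\sum(K_{jj}-J_j-J_{j-1})\varphi_j^2,\qquad J_0=0.$$

The last coefficient is at least $-1/(6j^2)$. Hence $\sum(\varphi_{j+1}-\varphi_j)^2\le\frac53\|W\varphi\|^2$. Telescoping $\varphi_j^2$ then gives $\varphi_j^2\le3\|\varphi\|\,\|W\varphi\|$. The Hardy bound also gives $\varphi_j^2\le4j^2\|W\varphi\|^2$.

Apply both inequalities to the projection of the $j$th basis vector on the spectral subspace $W\le\omega$. Its squared norm $m(\omega)$ equals its $j$th component, so $m(\omega)\le\min(4j^2\omega^2,3\omega,1)$. Insert this in $(W^{-1})_{jj}=\int_0^\infty m(\omega)\omega^{-2}d\omega$, and split the integral at $j^{-2}$ and $1$. ∎

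**Lemma 4.** *Let $n\ge2$, and let $e$ be a unit eigenvector of $K$ with eigenvalue $\omega^2=4+\kappa^2$, where $\kappa\ge3(l+2)/n$. Put $\varrho=(1+\kappa/2)^{-\lfloor n/2\rfloor}$. Then*

$$\|Qe\|\le\varrho,\qquad\|(1-\mathcal P)e\|^2\le9n\varrho .$$

*Proof.* Take $u=\pm De$ with $u_N>0$, and put $s=\kappa/\sqrt2$. For $j>n/2$ we have $V_j\le s^2$ and

$$J_{j-1}(u_{j-1}-u_j)=J_j(u_j-u_{j+1})+(\kappa^2-V_j)u_j .$$

Suppose that $u_j>0$ and $J_j(u_j-u_{j+1})\ge su_{j+1}\ge0$, as holds for $j=N$. Then $J_j(u_j-u_{j+1})\ge su_j/(1+s)$. The right side of the eigenvalue equation is therefore at least

$$\Big(\frac s{1+s}+s^2\Big)u_j\ge su_j .$$

By downward induction, $u_{j-1}\ge(1+\kappa/2)u_j>0$ for all $j>n/2$.

It follows that $\sum_{j>in}e_j^2\le\varrho^{2i}$ for every integer $i\ge1$. Since $\varrho\le\frac12$, we get $\sum_{j>n}je_j^2\le4n\varrho^2$. Lemma 3 gives $\langle Qe,W^{-1}Qe\rangle\le8n\varrho^2$.

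Also $K\le4+\mathrm{diag}(V_j)$, so $\|WQe\|\le\omega\|Qe\|$ and $\langle Qe,WQe\rangle\le\omega\varrho^2$. Finally,

$$(1-\mathcal P)e=\tfrac12(\omega^{-1/2}W^{1/2}+\omega^{1/2}W^{-1/2})Qe,$$

and $\omega\varrho\le2$. These bounds give the claim. ∎

### 4.2 Waves trapped inside the horizon

Suppose that, for every $l\ge l_1$, the $o$ lowest eigenvalues of $L$ are at most $-\kappa_l^2$, where

$$\kappa_l\ge\max\{3(l+2)/n,\ \bar\kappa\},\qquad0<\bar\kappa\le1.\tag{10}$$

Put $b=\|(1-\mathcal P)f_l\|$. By Lemma 4, $b^2\le9on(1+\kappa_l/2)^{-\lfloor n/2\rfloor}$ for all signs. Since $|1-p|\le b$ and $\eta\le b+b^2$, Proposition 1 gives $|\Delta S_l|\le Cb^{1/8}$.

For large $n$ and $o\le n$, we may split off three powers of $1+\kappa_l/2\ge1+l/n$. Using $\sum_l(2l+1)(1+l/n)^{-3}=O(n^2)$, we obtain

$$\sum_{l\ge l_1}(2l+1)|\Delta S_l|\le Cn^3e^{-cn\bar\kappa},\tag{11}$$

with absolute constants $C,c>0$.

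*Proof of Theorem 2(i).* The best constant in Hardy's inequality is $\frac14$. So there is a smooth function $\phi$, compactly supported in $(1,\infty)$, with $\frac98\int\phi'^2<\int\phi^2/t^2$.

Take the vectors $u_j=\phi(j/\ell)$ for $o$ large and widely separated values of $\ell$. They vanish at $j=1$ and have separated supports, which fit in the lattice for large $n$. On their span,

$$\sum u_j^2/j^2-\sum J_j(u_{j+1}-u_j)^2\ge\kappa_0^2\|u\|^2$$

for some $\kappa_0\in(0,1]$ depending only on $o$.

For $j\ge2$ we have $j^2V_j\ge l^2+l+1\ge\max\{1,(l+2)^2/4\}$. By the min–max principle we may take $\kappa_l=\kappa_0(l+2)/2$. For $n\ge6/\kappa_0$, condition (10) holds with $l_1=0$ and $\bar\kappa=\kappa_0$. Now apply (11). ∎

### 4.3 Waves that straddle the horizon

*Proof of Theorem 2(ii). High waves.* Fix $0<\epsilon<1$ and put $l_1=\lceil(1+\epsilon)l_*\rceil$. By Lemma 2, for large $n$ the operator $L$ at $l=l_1$ has at least $o$ eigenvalues at most $-\kappa_*^2$.

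For $l\ge l_1$, put $t=\max\{1,l^2/(l_1+2)^2\}$. Then $V^{(l)}\ge tV^{(l_1)}$, hence $L^{(l)}\le tL^{(l_1)}$. We may therefore take $\kappa_l=\kappa_*\sqrt t$, which is at least $\Lambda l/(3n)$.

For large $n$, (10) holds with $\bar\kappa=\kappa_*$. Since $n\kappa_*=\pi o\gg\ln n$, the sum (11) tends to zero. The waves with $l_*\le l<l_1$ contribute $O(\epsilon l_*^2)$, by Proposition 1.

*Mean of $p$.* Now let $l/l_*\to\xi\in(0,1)$, and let $\Pi$ project on $e_1,\dots,e_o$. The matrices $\mathcal P$ and $P$ have equal diagonal elements in the basis $e_k$, so $\mathbb E\,p=o^{-1}\mathrm{Tr}\,\Pi P$. We claim that

$$o^{-1}\mathrm{Tr}\,\Pi P\to\xi+r(1-\xi).\tag{12}$$

Define the measures

$$\Sigma(dy)=o^{-1}\mathrm{Tr}\big[P\,\mathbf 1(L/\kappa_*^2\in dy)\big],\qquad\Sigma'(dy)=o^{-1}d\mathcal N_n(y).$$

Setting the entries $L_{n,n+1}$ and $L_{n+1,n}$ to zero has rank two. So the Stieltjes transforms of $\Sigma$ and $\Sigma'$ differ by at most $4/(o|\mathrm{Im}\,z|)$.

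By Lemma 2, $\int(1+y^2)^{-1}d\Sigma'$ is bounded, and hence so is the same integral for $\Sigma$. Any continuous function of compact support can be approximated, within an arbitrarily small multiple of $(1+y^2)^{-1}$, by linear combinations of the functions $(y-z)^{-1}$ with $z$ non-real. Thus $\Sigma$ and $\Sigma'$ have the same limit on bounded intervals. By Lemma 2, this limit is $dy/(2\sqrt y)$ on $y>0$ and zero elsewhere.

By Lemma 4, the eigenvectors with $y\le-1$ have inside weight tending uniformly to one. Lemma 2 then gives $\Sigma((-\infty,-1])\to\xi$. Consequently

$$\Sigma((-\infty,y])\to\xi+\sqrt{\max(y,0)}\qquad(y>-1).$$

The eigenvalues of the Jacobi matrix $L$ are simple. By Lemma 2 with $M=N$, the $o$th lowest one, divided by $\kappa_*^2$, tends to $r^2(1-\xi)^2$. This includes the case $r=0$. Evaluating the last display at this point proves (12). It also shows that $\omega_k\ge1$ for $k\le o$ and large $n$.

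*The error term.* In the eigenbasis of $K$,

$$G_{k'k}=\frac{[K,P]_{k'k}}{(\omega_k+\omega_{k'})\sqrt{\omega_k\omega_{k'}}}.$$

In the site basis, the only nonzero entries of $[K,P]$ are $\pm J_n$, between the sites $n$ and $n+1$. By (4) and Lemma 3,

$$\mathbb E\,\eta=\frac1{4o}\sum_{k\le o}\|Ge_k\|^2\le\frac{J_n^2}{4o}\big[(W^{-1})_{nn}+(W^{-1})_{n+1,n+1}\big]=O\Big(\frac{\ln n}o\Big)\to0 .$$

*Fluctuations of $p$.* Independence of the signs gives

$$\mathrm{Var}\,p=\frac2{o^2}\sum_{k\ne k'\le o}\mathcal P_{kk'}^2\le\frac2{o^2}\mathrm{Tr}\,\Pi\mathcal P^2=\frac2o\,(\mathbb E\,p+\mathbb E\,\eta)\to0 .$$

Proposition 1 now shows that $\Delta S_l\to H_w(\xi+r(1-\xi))$ in mean. The $\Delta S_l$ are uniformly bounded, so dominated convergence turns $l_*^{-2}\sum_{l<l_*}(2l+1)\Delta S_l$ into the integral (9). Finally, let $\epsilon\to0$. ∎

## 5 Location of the degrees of freedom

Corollary 1(b) bounds the contribution of a single unpaired quantum by $h(\langle f,\Theta f\rangle)$. Such a quantum can raise the entropy only to the extent that $\Theta$ places it on both sides of the horizon. For the states of Sec. 4 we can say where the two parts lie.

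**Corollary 2.** *Work in the regime of Theorem 2(ii), with $l/l_*\to\xi\in(0,1)$. The mean weight of $f_l$ on the sites $j\le n'$ tends to*

$$\begin{cases}s\xi,&n'=\lfloor o\,(n/o)^s\rfloor,\quad0<s<1,\\[2pt]\xi+\lambda r(1-\xi),&n'=\lfloor\lambda n\rfloor,\quad\lambda>0,\ \lambda r<1.\end{cases}$$

*The limit (9) is unchanged if, in all waves $l<l_*$, we delete the part of $f_l$ in a shell of thickness $\ll R$ about the horizon and renormalize. If $r=0$, we may delete the whole range $n/\lambda\le j\le\lambda n$, for any fixed $\lambda>1$.*

*Proof.* The projector $\Pi$ does not depend on $n$, so (12) applies with $n'$ in place of $n$. In the first case, $(\xi,r)$ becomes $(s\xi,0)$. In the second, it becomes $(\xi,\lambda r)$.

The second limit is continuous in $\lambda$, and it is constant when $r=0$. The deleted weight therefore tends to zero in mean. By (8), so does the change in $\Delta S_l$. Sum over $l<l_*$ by dominated convergence. ∎

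A fraction $\xi$ of each quantum is thus bound deep inside the horizon, spread uniformly in the logarithm of the radius between $oa$ and $R$. The rest is spread through the box. The whole leading correction comes from quanta shared between these distant regions. This gives a precise form to the suggestion of [3] that far-away DoF are responsible.

## 6 Conclusions

For unpaired states of a free field, the entanglement entropy is at most the GS entropy plus the entanglement of the excitations regarded as particles. This gives the sharp bound of $\ln2$ per quantum for products of excitations, without any limit being taken. An arbitrary one-particle state adds at most $\frac54\ln2$.

For the ES and MS of [3], the correction to the AL is exponentially small at fixed $o$. For $\ln n\ll o\ll n$ and typical signs it is given by (9), and it is insensitive to the part of the wave function near the horizon.

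Three questions remain open. (i) Is the best constant for arbitrary one-particle states of a real field $\ln2$? We have shown only that it lies between $\ln2$ and $\frac54\ln2$. (ii) What replaces (5) when both members of a pair are excited? (iii) What is the scaling form of the correction when $o$, $n$ and $N$ are comparable?
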